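# A short proof that there are $n^{\Theta(\log n)}$ edge-transitive cubic graphs of each type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conder and Potočnik proved that each of the 22 types of edge-transitive cubic graph is represented by $n^{\Theta(\log n)}$ graphs on at most $n$ vertices. We give a simpler proof. One group of $2\times2$ matrices removes all unwanted automorphisms, and one group of $3\times3$ matrices produces the required number of graphs. No free Lie algebras, lower central series or module decompositions are needed. We also derive the upper bound from two published facts about finite simple groups.

## 1. Introduction

Graphs are simple and connected, and $\log$ means $\log_2$. Let $T$ be the 3-regular tree. A subgroup of $\operatorname{Aut}T$ is *discrete* if its vertex stabilisers are finite. There are 22 conjugacy classes of discrete edge-transitive subgroups of $\operatorname{Aut}T$ [3, 4].

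The full automorphism group of a finite edge-transitive cubic graph lifts to such a subgroup, whose conjugacy class is the *type* of the graph. Let $f_{\mathcal C}(n)$ be the number of isomorphism classes of graphs of type $\mathcal C$ on at most $n$ vertices.

**Theorem** (Conder and Potočnik [2, Theorem 7]). *For each conjugacy class $\mathcal C$ of discrete edge-transitive subgroups of $\operatorname{Aut}T$, there are $a,b>0$ and $n_0$ such that*
$$n^{a\log n}\le f_{\mathcal C}(n)\le n^{b\log n}\qquad\text{for all } n\ge n_0 .$$

In particular, every type occurs infinitely often [2, Theorem 6]. The census and the table of inclusions in [2] are machine computations, which we neither use nor reprove.

### Previous work

Mann [11] and Lubotzky [10] showed that free groups of finite rank at least 2 have normal subgroup growth of type $n^{\log n}$. The lower bound was extended to virtually free groups and beyond by Müller and Schlage-Puchta [12], Barnea and Schlage-Puchta [1], and Hanany and Lubotzky [7]. These results count normal subgroups, but do not control the full automorphism groups of the resulting graphs.

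Potočnik, Spiga and Verret [14] proved the lower bound for 5-arc-transitive cubic graphs. The only proof for all types that I know of is the one in [2]. It combines the method of [12] with a lifting theorem of Potočnik and Spiga [13], which rests on Lie-theoretic results of Bryant and Kovács. The upper bound in [2] is deduced from [10].

### What is new

The contribution is an elementary proof of the lower bound, in Sections 3 and 4. It makes the following replacements.

| Task | In [2] | Here |
|---|---|---|
| Remove unwanted automorphisms | The lifting theorem of [13], through the Bryant–Kovács theorem on regular submodules | $2\times2$ matrices and independence of eigenvectors |
| Find a large central section | The lower $p$-central series, Witt's formula and asymptotic estimates | Three explicit $3\times3$ matrices |
| Find many invariant subgroups | A representation-theoretic lemma from [12] | A count of tuples |
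| Identify automorphism groups and distinguish the graphs | Sylow theory and a separate count of isomorphism classes of quotient groups | One index inequality |

We keep the outline of [2]: first find one graph of the right type, then count its covers. The use of large primes comes from [13], and the idea of counting inside a central section from [11, 12]. Our $3\times3$ group is a finite analogue of P. Hall's centre-by-metabelian groups with centre of infinite rank [6]. That groups of derived length three can have normal subgroup growth $n^{\log n}$ was shown in [1].

The upper bound in Section 5 follows the method of Mann and Lubotzky, and I claim no new idea there. It is included so that no enumeration theorem is taken on trust. As in [2], this half depends on the classification of finite simple groups. The lower bound does not.

## 2. Standard background

For $N\le\operatorname{Aut}T$, write $\operatorname{Norm}(N)$ for its normaliser in $\operatorname{Aut}T$.

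Every finite cubic graph $\Gamma$ has the form $T/N$, where $N$ is the deck group of its universal covering. The group $N$ is free of rank $|V(\Gamma)|/2+1\ge3$. The isomorphisms $T/N_1\to T/N_2$ are exactly the maps induced by elements $\alpha\in\operatorname{Aut}T$ with $\alpha N_1\alpha^{-1}=N_2$. In particular,
$$\operatorname{Aut}(T/N)=\operatorname{Norm}(N)/N .$$
If $T/N$ is edge-transitive, its type is the class of $\operatorname{Norm}(N)$.

Like [2], we use the classical bound that underlies the list of 22 types.

**Tutte–Goldschmidt bound** [16, 4]. *An edge stabiliser in the automorphism group of a finite edge-transitive cubic graph $T/N$ has order at most $128$.*

Since $N$ acts freely on edges, the same bound holds for edge stabilisers in $\operatorname{Norm}(N)$.

Fix $G\in\mathcal C$. Call a subgroup $N\le G$ *admissible* if it is normal of finite index and each of its nonidentity elements moves every vertex a distance at least 3. These are exactly the normal subgroups of $G$ that are deck groups of finite cubic graphs. A finite-index normal subgroup of $G$ contained in an admissible subgroup is again admissible.

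For admissible $N$, the graph $T/N$ has $|G:N|/|G_e|$ edges, where $G_e$ is an edge stabiliser. Hence
$$|V(T/N)|\le |G:N|\le 192\,|V(T/N)|. \tag{1}$$

Admissible subgroups exist. Indeed, $G$ acts on a tree with finite stabilisers and finite quotient. It is therefore finitely generated and virtually free [15, II.2.6], and so residually finite. Only finitely many nonidentity elements of $G$ move an end of a given edge a distance at most 2. Any finite-index normal subgroup avoiding these elements is admissible, by edge-transitivity.

## 3. One graph of each type

The first lemma will be used twice.

**Lemma 1.** *Let $L,N_1,N_2$ be admissible, with $N_1,N_2\le L$. Suppose that every prime dividing $|L:N_1|\,|L:N_2|$ exceeds $128\,|G:L|$. Then every $\alpha\in\operatorname{Aut}T$ with $\alpha N_1\alpha^{-1}=N_2$ normalises $L$.*

*Proof.* The group $X=\operatorname{Norm}(N_2)$ contains $G$ and $\alpha G\alpha^{-1}$. Both are edge-transitive, so both have index at most 128 in $X$. Let $Y,Z$ be the groups $L$ and $\alpha L\alpha^{-1}$, in either order. Then
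$$|Y:Y\cap Z|\le|X:Z|\le128\,|G:L|.$$
Since $N_2\le Y\cap Z$, the left side divides $|Y:N_2|$, which is $|L:N_1|$ or $|L:N_2|$. The hypothesis forces it to be 1. Thus $Y\le Z$ in either order, and $Y=Z$. ∎

Fix an admissible subgroup $F$, of rank $r$. Put $\Gamma=T/F$ and $A=\operatorname{Norm}(F)$, so that $A/F=\operatorname{Aut}\Gamma$ is finite. For $\alpha\in A$ and a function $\psi$ on $F$, write
$$\psi_\alpha(x)=\psi(\alpha^{-1}x\alpha).$$

**Lemma 2.** *For every sufficiently large prime $q$, there is a nonzero homomorphism $\chi\colon F\to\mathbb Z/q$ such that $\chi_\alpha\ne\chi_\beta$ whenever $\alpha F\neq\beta F$.*

*Proof.* The conjugation action of $A/F$ on $F/F'$ is the natural action of $\operatorname{Aut}\Gamma$ on $H_1(\Gamma;\mathbb Z)\cong\mathbb Z^r$. To see that it is faithful, take traces in the exact sequence
$$0\to H_1(\Gamma;\mathbb Z)\to C_1\to C_0\to\mathbb Z\to0,$$
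where $C_1$ and $C_0$ are the chain groups of $\Gamma$.

A nonidentity automorphism fixes $j<|V(\Gamma)|$ vertices, so its trace on $C_0$ is $j$. Its trace on $C_1$ is at most $3j/2$, since only edges with both ends fixed contribute positively. Its trace on $H_1$ is therefore at most $j/2+1<r$, and it acts nontrivially.

For large $q$, each nonidentity element of $A/F$ thus acts nontrivially on $\operatorname{Hom}(F,\mathbb Z/q)$, and fixes at most $q^{r-1}$ of its $q^r$ vectors. If also $q>|A/F|$, some nonzero vector $\chi$ has trivial stabiliser. ∎

**Proposition 3.** *There is an admissible subgroup $K\le F$ with $\operatorname{Norm}(K)=G$.*

*Proof.* Take $q>128\,|G:F|$ and $\chi$ as in Lemma 2. Let $p$ be a prime divisor of $2^q-1$. Then 2 has order $q$ in $\mathbb F_p^\times$, so $p>q$. Put $\lambda(x)=2^{\chi(x)}\in\mathbb F_p^\times$.

Order a free basis $x_1,\dots,x_r$ of $F$ so that $\lambda(x_1)\ne1$. Define a homomorphism
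$$\varphi\colon F\to \mathrm{GL}_2(\mathbb F_p),\qquad \varphi(x)=\begin{pmatrix}\lambda(x)&\tau(x)\\0&1\end{pmatrix},$$
by prescribing $\tau(x_1)=0$ and $\tau(x_i)=1$ for $i>1$. Its image has order dividing $pq$.

Let $g_1,\dots,g_s$ represent the cosets of $F$ in $G$, and put
$$K=\bigcap_{i=1}^s\ker\varphi_{g_i}.$$
This is the intersection of all $G$-conjugates of $\ker\varphi$. It is admissible, and no prime other than $p$ and $q$ divides $|F:K|$. Lemma 1, with $L=F$ and $N_1=N_2=K$, gives $G\le\operatorname{Norm}(K)\le A$.

On $F'$ we have $\lambda=1$, so $\tau$ restricts to a homomorphism $F'\to\mathbb F_p$. This restriction is nonzero, because $\varphi(x_1)$ and $\varphi(x_2)$ do not commute. For $\alpha\in A$, matrix multiplication gives
$$\tau_\alpha(xcx^{-1})=\lambda_\alpha(x)\,\tau_\alpha(c)\qquad(x\in F,\ c\in F').$$
So $\tau_\alpha$, viewed in $\operatorname{Hom}(F',\mathbb F_p)$, is a common eigenvector for conjugation by $F$, with character $\lambda_\alpha$.

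Now let $\alpha\in A\setminus G$. By the choice of $\chi$, the characters $\lambda_\alpha,\lambda_{g_1},\dots,\lambda_{g_s}$ are distinct. Eigenvectors with distinct characters are linearly independent, so the homomorphism
$$(\tau_\alpha,\tau_{g_1},\dots,\tau_{g_s})\colon F'\to\mathbb F_p^{\,s+1}$$
is onto. Choose $c\in F'$ mapping to $(1,0,\dots,0)$. Then $c\in K$, but $\varphi(\alpha^{-1}c\alpha)\neq1$, so $\alpha^{-1}c\alpha\notin K$. Hence $\alpha$ does not normalise $K$. ∎

## 4. The lower bound

Fix $K$ as in Proposition 3, put $h=|G:K|$, and fix a prime $\ell>128h$.

**Proposition 4.** *For every integer $k\ge1$, there are at least $\ell^{hk^2}$ admissible subgroups $N\le K$ such that $K/N$ is an $\ell$-group and $|G:N|\le\ell^{17h^2k}$.*

*Proof.* Put $m=2hk+2$ and $R=\mathbb F_\ell[t]/(t^m)$. The matrices
$$\begin{pmatrix}1&u&w\\0&\varepsilon&v\\0&0&1\end{pmatrix}\qquad(u,v,w\in R,\ \ \varepsilon\in1+tR)$$
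form a group $U$ of order $\ell^{4m-1}$. With $E_{ij}$ denoting the matrix units, write
$$x(u)=I+uE_{12},\quad y(v)=I+vE_{23},\quad z(w)=I+wE_{13},\quad \delta=\operatorname{diag}(1,1+t,1).$$
The group $U'$ is unitriangular. So $U''$ lies in $z(R)$, which is central in $U$ and has exponent $\ell$.

Let $H=\langle x(1),y(1),\delta\rangle$. With the convention $[\xi,\eta]=\xi\eta\xi^{-1}\eta^{-1}$, we have
$$[\delta^{-1},x(u)]=x(tu),\qquad[\delta,y(v)]=y(tv),\qquad[x(u),y(v)]=z(uv).$$
Thus $H'$ contains $x(t)$ and all $y(t^i)$ with $i\ge1$. Hence $H''$ contains all $z(t^i)$ with $i\ge2$, and
$$|H''|\ge\ell^{m-2}=\ell^{2hk}.$$

Since $K$ is free of rank at least 3, it maps onto $H$. The kernel has at most $h$ conjugates in $G$. Let $M$ be their intersection. Then $P=K/M$ embeds in $H^h$ and maps onto $H$.

The embedding shows that $P$ is an $\ell$-group of order at most $\ell^{4mh}$, and that $W=P''$ is elementary abelian and central in $P$. The surjection shows that $|W|\ge\ell^{2hk}$. Moreover, $W$ is normal in $G/M$. Each of its elements is centralised by $P$, and so has at most $h$ conjugates in $G/M$.

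Send each $k$-tuple of elements of $W$ to its normal closure in $G/M$. There are at least $\ell^{2hk^2}$ tuples. Each normal closure is a subspace of $W$ spanned by at most $hk$ vectors, so it contains at most $\ell^{hk^2}$ tuples. At least $\ell^{hk^2}$ different normal closures therefore occur.

Their preimages $N$ in $G$ are normal and satisfy $M\le N\le K$. Finally,
$$|G:N|\le h\,\ell^{4mh}=h\,\ell^{8h^2k+8h}\le\ell^{17h^2k}.\qquad∎$$

**Proof of the lower bound.** Let $N_1,N_2$ be subgroups given by Proposition 4, possibly equal. Suppose that $\alpha N_1\alpha^{-1}=N_2$ with $\alpha\in\operatorname{Aut}T$. Lemma 1, with $L=K$, gives $\alpha\in\operatorname{Norm}(K)=G$, and hence $N_1=N_2$.

So each of these subgroups $N$ has $\operatorname{Norm}(N)=G$, and the graphs $T/N$ are pairwise non-isomorphic graphs of type $\mathcal C$.

For $n\ge\ell^{17h^2}$, take
$$k=\left\lfloor\frac{\log_\ell n}{17h^2}\right\rfloor\ge\frac{\log_\ell n}{34h^2}.$$
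By (1), the graphs have at most $n$ vertices. Hence
$$f_{\mathcal C}(n)\ge\ell^{hk^2}\ge n^{a\log n},\qquad\text{where } a=\frac1{34^2h^3\log\ell}.\qquad∎$$

**Remark.** The admissible subgroup $F$ was arbitrary, and each $T/N$ is a regular cover of $T/F$. So we have also proved the finer statement [2, Theorem 12]: given a finite cubic graph and an edge-transitive group of its automorphisms, there is $a>0$ such that, for large $n$, at least $n^{a\log n}$ non-isomorphic regular covers on at most $n$ vertices have exactly the lift of that group as their full automorphism group.

The cover in Proposition 3 uses two primes, whereas those in [13] and [2, Theorem 9] have prime-power degree. The enumeration does not need prime-power degree, and dropping it is what makes the eigenvector argument available.

## 5. The upper bound

We use two consequences of the classification of finite simple groups.

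**(S1)** Up to isomorphism, there are at most two simple groups of any given finite order [9].

**(S2)** Every finite simple group $S$ has a profinite presentation with 2 generators and at most 18 relations [5, Theorem A]. For cyclic $S$ this is immediate.

Call the generating pair in (S2) *distinguished*. We use (S2) in the following form. If a homomorphism from a finite group $L=\langle x,y\rangle$ to $S$ takes $(x,y)$ to the distinguished pair, then its kernel is the normal closure in $L$ of at most 18 elements, namely the images of the relators. A bound $O(\log|S|)$ in place of 18 would suffice; this weaker bound is obtained in [10] from a theorem of Holt [8].

Let $E$ be a finite group with $d$ generators. For $J\trianglelefteq E$, let $\rho(J)$ be the least number of elements whose normal closure in $E$ is $J$.

**Lemma 5.** *If $J/N$ is a chief factor of $E$, then $\rho(N)\le\rho(J)+(2d+18)\log|J:N|$.*

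*Proof.* Write $J/N=S_1\times\dots\times S_k$, where the $S_i$ are simple and conjugate under $E$. In the abelian case, this is done by choosing a basis among the conjugates of one nonzero vector. Note that $k\le\log|J:N|$.

Lift the distinguished pair of $S_1$ to $x_1,y_1\in J$. Choose $E$-conjugates $(x_i,y_i)$ of this pair such that $L_i=\langle x_i,y_i\rangle$ maps onto $S_i$. Put $L=\langle L_1,\dots,L_k\rangle$, so that $J=NL$. For $w\in J$, choose $\bar w\in L$ with $w\bar w^{-1}\in N$.

Let $D$ be the normal closure in $E$ of the following elements of $N$:

- (i) the elements $w\bar w^{-1}$, where $w$ runs over $\rho(J)$ normal generators of $J$ and over the $2dk$ conjugates of the $x_i$ and $y_i$ by the generators of $E$;
- (ii) the $4(k-1)$ commutators of $x_1$ or $y_1$ with $x_i$ or $y_i$, for $i>1$;
- (iii) at most 18 elements whose normal closure in $L_1$ is $L_1\cap N$.

By (i), the image of $L$ in $E/D$ is normal and contains normal generators of $J/D$, so it equals $J/D$. By (ii), the image of $L_1$ is normal in $J/D$. By (iii), this image has order at most $|S_1|$. By conjugacy, the image of every $L_i$ is normal in $J/D$ and has order at most $|S_1|$.

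Thus $|J:D|\le|S_1|^k=|J:N|$, and so $D=N$. We used at most $\rho(J)+2dk+4k+14\le\rho(J)+(2d+18)k$ elements. ∎

**Proposition 6** (cf. [10]). *For $n\ge2$, a group with $d$ generators has at most $n^{(4d+20)\log n}$ normal subgroups of index at most $n$.*

*Proof.* There are only finitely many such subgroups. Factoring out their intersection, we may assume that the group is a finite group $E$.

Let $J\trianglelefteq E$ have index at most $n$. Applying Lemma 5 along a chief series, starting from $\rho(E)\le d$, gives $\rho(J)\le(3d+18)\log n$.

Fix $m\le n$. We count the subgroups $N$ for which $J/N$ is a chief factor of order $m$. Each is the kernel of an $E$-equivariant homomorphism $J\to B$, where $B$ is a direct power of a simple group, has order $m$, and carries an action of $E$.

- By (S1), there are at most $2\lfloor\log m\rfloor\le m$ choices for $B$.
- The group $B$ is generated by at most $\log m$ elements, so $|\operatorname{Aut}B|\le m^{\log m}$. There are thus at most $m^{d\log m}$ actions of $E$ on $B$.
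- An equivariant homomorphism is determined by its values on normal generators of $J$. There are at most $m^{\rho(J)}$ choices for these values.

Altogether there are at most $m^{(4d+19)\log n}$ choices for $N$.

Every normal subgroup of index at most $n$ is the last term of a chain $E=J_0>\dots>J_s$ whose factors are chief factors of $E$. Their orders satisfy $m_1\cdots m_s\le n$, so $s\le\log n$. Padding with 1's shows that there are at most $n^{\log n}$ possible sequences $(m_1,\dots,m_s)$. Each sequence arises from at most
$$\prod_i m_i^{(4d+19)\log n}\le n^{(4d+19)\log n}$$
chains. ∎

**Proof of the upper bound.** A graph of type $\mathcal C$ on at most $n$ vertices is isomorphic to $T/N$ for some admissible $N$, and $|G:N|\le192n$ by (1). If $G$ has $d$ generators and $n\ge192$, then Proposition 6 gives
$$f_{\mathcal C}(n)\le(192n)^{(4d+20)\log(192n)}\le n^{(16d+80)\log n}.$$
This completes the proof of the Theorem. ∎
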